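\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Oh}{\mathcal O}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\sCl}{sCl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title[Split direct images]{Class groups of double covers and split direct images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A divisorial sheaf on a normal double cover of $\PP^n$ is called split if its
direct image is a sum of two line bundles. Shirane conjectured that the split
sheaves generate the class group. We decide this for every dimension $n$ and
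every branch degree $2k$: the statement holds for all covers exactly when $n=1$,
or $k=1$, or $n=k=2$. For $k\ge 3$ the counterexamples are dense among smooth
double planes, and no bound on the discriminants of the direct images restores
the statement. In the last section we give an exact criterion for K3 surfaces,
and a counterexample in which the missing class is the torsion class of a
dihedral cover.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The oldest way of finding divisors on a double cover
$$ q\colon Z=\{z^2=F\}\to\PP^n,\qquad \deg F=2k, $$
is to write the branch equation in the form
\begin{equation}\label{abc}
F=a^2+bc,\qquad \deg a=k,
\end{equation}
and to take the divisor $b=z-a=0$. For $n=1$ this accounts for every divisor
class, and leads to the description of hyperelliptic Jacobians due to Jacobi and
Mumford \cite{Mu}.

In higher dimension vector bundles enter. Schwarzenberger \cite{Sc} studied rank
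two bundles on the plane as direct images of line bundles on double planes.
Catanese and Perroni \cite[Section 3]{CP} described divisorial sheaves $L$ on a
normal double cover through the direct image $q_*L$ and the twisted endomorphism
given by multiplication by $z$. In this language \eqref{abc} corresponds to the
case where $q_*L$ is a sum of line bundles, and we then say that $L$ is
\emph{split}. The analogous dictionary for determinantal hypersurfaces is in
\cite{Be}.

A tensor product of split sheaves need not be split: the two rulings of a
quadric surface already generate the Schwarzenberger bundles. One may therefore
hope that \emph{every} divisorial sheaf is such a product. Shirane \cite{Sh},
motivated by the topology of plane curves and by the construction of vector
bundles, introduced the subgroup generated by the split sheaves, and conjectured
that for double covers of projective space it is the whole Picard group. The
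conjecture would reduce the search for divisors on $Z$ to the solution of
\eqref{abc}.

We work with all normal covers, that is, with the Picard group of the smooth
locus, and we obtain the following answer (Theorem \ref{main}).

\medskip
\emph{The split sheaves generate $\Cl(Z)$ for every normal double cover of
$\PP^n$ with branch degree $2k$ if and only if $n=1$, or $k=1$, or $n=k=2$.
They generate $\Pic(Z)$ for every smooth such cover if and only if $n\neq2$ or
$k\le2$.}
\medskip

The reason for the failure is numerical. On a smooth double plane the group
$\Pic(Z)/\ZZ H$, where $H=q^*\Oh(1)$, carries a positive definite quadratic
form, and split classes have norm at most $k^2$. It is enough to find covers for
which this lattice is non-zero but has no short vectors. The tools are the
standard ones of Noether--Lefschetz theory. The two smallest examples are also
known varieties: the K3 surfaces of Wehler \cite{We}, and one of the almost del
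Pezzo threefolds of degree two (see \cite{JP}).

In section 2 we collect the basic properties of split sheaves and treat the
cases where the conjecture is true. In section 3 we prove the numerical bound
and the density of the counterexamples. Section 4 contains explicit
counterexamples and the general theorem. In section 5 we deal with K3 surfaces,
with torsion classes, and with splitting curves.

\section{Split divisorial sheaves on double covers}

We work over $\CC$, with $n,k\ge1$. Let $S=\CC[x_0,\dots,x_n]$, let
$F\in S_{2k}$ be square free, and set
$$ R=S[z]/(z^2-F),\quad \deg z=k,\qquad Z=\operatorname{Proj}R . $$
Then $R$ is a normal domain, and every normal double cover of $\PP^n$ arises in
this way. We denote by $B=\{F=0\}$ the branch locus. The class group $\Cl(Z)$ is
the group of divisorial (rank one reflexive) sheaves, and equals the Picard
group of the smooth locus of $Z$. Sending $L$ to
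$$ M_L=\bigoplus_{t\in\ZZ}H^0(Z,L(tH)) $$
gives the usual isomorphism $\Cl(Z)/\ZZ H\cong\Cl(R)$.

\begin{defin}
A divisorial sheaf $L$ is \textbf{split} if
$q_*L\cong\Oh(m)\oplus\Oh(m-e)$ for some integers $m$ and $e\ge0$;
equivalently, if $M_L$ is a free $S$-module. We denote by $\sCl(Z)$ the subgroup
of $\Cl(Z)$ generated by the split sheaves.
\end{defin}

Since $q_*\Oh_Z=\Oh\oplus\Oh(-k)$, we have $\ZZ H\subset\sCl(Z)$. The next lemma
is the split case of the description in \cite[Section 3]{CP}.

\begin{lemma}\label{matrix}
If $L$ is split, then $e\le k$, and \eqref{abc} holds with $\deg b=k-e$ and
$\deg c=k+e$. If $e=k$, then $L\in\ZZ H$.
\end{lemma}

\begin{proof}
Choose a homogeneous $S$-basis $u,v$ of $M_L$ with $\deg v=\deg u+e$, and write
$zu=au+bv$, $zv=cu+a'v$. From $z^2u=Fu$ we get $F=a^2+bc$. As $F$ is not a
square, $b\ne0$, so $e\le k$. If $e=k$, then $b$ is a non-zero constant and
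$M_L=Ru$.
\end{proof}

\begin{lemma}\label{smoothimage}
Let $n\ge2$, and let $D\subset Z$ be a prime divisor which maps birationally
onto a smooth hypersurface $\{b=0\}$. Then $\Oh_Z(-D)$ is split.
\end{lemma}

\begin{proof}
The map from $D$ to the hypersurface is finite and birational, hence an
isomorphism. So $z|_D$ is the restriction of a form $a$ of degree $k$, and
$F=a^2+bc$ for some $c$. Since $R/(b,z-a)=S/(b)$, the ideal of $D$ is $(b,z-a)$.
The identities
$$ zb=ab+b(z-a),\qquad z(z-a)=cb-a(z-a) $$
show that $b$ and $z-a$ generate this ideal over $S$. They are clearly
independent over $S$.
\end{proof}

\begin{lemma}\label{cone}
The quotient $\Cl(Z)/\sCl(Z)$ does not change if $F$ is regarded as a form in
one more variable.
\end{lemma}

\begin{proof}
The map $M\mapsto M[x]$ is an isomorphism $\Cl(R)\to\Cl(R[x])$, and $M[x]$ is
free over $S[x]$ if and only if $M$ is free over $S$.
\end{proof}

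\begin{prop}\label{positive}
We have $\sCl(Z)=\Cl(Z)$ in each of the following cases:
\begin{itemize}
\item[(i)] $n=1$;
\item[(ii)] $n\ge3$ and $Z$ is smooth;
\item[(iii)] $k=1$;
\item[(iv)] $n=k=2$.
\end{itemize}
\end{prop}

\begin{proof}
(i) Every vector bundle on $\PP^1$ is a sum of line bundles.

(ii) The ring $R$ is a graded hypersurface of dimension at least $4$ with an
isolated singularity. It is factorial by Grothendieck's theorem
\cite[XI, 3.14]{SGA}, so $\Cl(Z)=\ZZ H$.

(iii) By Lemma \ref{cone} we may assume that the quadratic form $F$ is
non-degenerate. By (i) and (ii) only $n=2$ remains. Then
$Z=\PP^1\times\PP^1$, and Lemma \ref{smoothimage} applies to the two rulings.

(iv) If the quartic $B$ has a point of multiplicity $4$, then $F$ depends on two
variables only, and we conclude by Lemma \ref{cone} and (i).

Otherwise $B$ has only simple singularities. Indeed, at a triple point with an
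infinitely near triple point, B\'ezout's theorem would force the tangent line to
be a component of $B$, and then of the residual cubic. Hence $Z$ has rational
double points. On its minimal resolution $\tilde Z$ the divisor $-K=H$ is nef
and big, with $H^2=2$. Thus $\tilde Z$ is the blow-up of the plane in seven
possibly infinitely near points \cite[Chapter 8]{Do}.

In the usual notation, $\Pic(\tilde Z)$ is generated by $e_1,\dots,e_7$ and
$l-e_1-e_2$. These classes are effective and have degree $1$ with respect to
$H$. Their images in $Z$ are therefore prime divisors mapping birationally onto
lines. They generate $\Cl(Z)$, and Lemma \ref{smoothimage} applies to them.
\end{proof}

\section{Line bundles on smooth double planes}

In this section $n=2$ and $B$ is smooth. Then $Z$ is simply connected, and
$$ H^2=2,\qquad K_Z=(k-3)H,\qquad \chi(\Oh_Z)=1+\binom{k-1}{2}. $$
For a line bundle $L$ on $Z$ and a rank two bundle $E$ on $\PP^2$ we set
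$$ Q(L)=(L\cdot H)^2-2L^2,\qquad \Delta(E)=4c_2(E)-c_1(E)^2 . $$
The class $\lambda(L)=2L-(L\cdot H)H$ is orthogonal to $H$, and
\begin{equation}\label{lambda}
\lambda(L)^2=-2Q(L).
\end{equation}
Since $\Pic(Z)$ is torsion free and $H$ is indivisible, the Hodge index theorem
shows that $Q$ is a positive definite quadratic form on $\Pic(Z)/\ZZ H$.

\begin{prop}\label{norm}
For every line bundle $L$ on $Z$,
$$ Q(L)=k^2+\Delta(q_*L). $$
In particular, if $L$ is split, then $Q(L)=k^2-e^2\le k^2$.
\end{prop}

\begin{proof}
Put $d=L\cdot H$ and $E=q_*L$. We have $\chi(L(tH))=\chi(E(t))$ for all $t$.
Applying Riemann--Roch on both sides gives
\begin{equation}\label{chern}
c_1(E)=d-k,\qquad 2c_2(E)=d^2-kd-L^2 .
\end{equation}
Hence $\Delta(E)=d^2-2L^2-k^2$. Finally,
$\Delta(\Oh(m)\oplus\Oh(m-e))=-e^2$.
\end{proof}

We now let $F$ vary in the open set $U\subset S_{2k}$ of forms defining smooth
curves. Let $J=S/(\partial_0F,\partial_1F,\partial_2F)$ be the Jacobian ring. It
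is an Artinian Gorenstein ring with socle in degree $6k-6$. By the theory of
Griffiths and Steenbrink (\cite{Ste}, \cite[Chapter 6]{Vo}),
$$ H^{2,0}(Z)\cong J_{k-3},\qquad H^{1,1}_{\rm prim}(Z)\cong J_{3k-3},\qquad
H^{0,2}(Z)\cong J_{5k-3}. $$
For $\lambda\in H^{1,1}_{\rm prim}(Z)$, the derivative
$\overline\nabla(\lambda)\colon T_FU=S_{2k}\to H^{0,2}(Z)$ is multiplication by
$\lambda$, up to a non-zero constant.

We shall use Green's density criterion (\cite{CHM},
\cite[Proposition 5.20]{Vo}). It says that, if $\overline\nabla(\lambda)$ is
surjective for one $F$ and one $\lambda$, then the surfaces with a non-zero
rational primitive class of type $(1,1)$ are dense in $U$ for the classical
topology.

\begin{theo}\label{dense}
Let $k\ge3$ and $M\ge0$. The forms $F\in U$ with the following two properties
are dense in the classical topology:
\begin{itemize}
\item[(i)] $\Pic(Z)$ has rank at least $2$;
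\item[(ii)] $\Delta(q_*L)>M$ for every line bundle $L\notin\ZZ H$.
\end{itemize}
For each such $F$ we have $\sCl(Z)=\ZZ H\ne\Pic(Z)$.
\end{theo}

\begin{proof}
We show first that (ii) holds on a dense open set. Fix a ball $\Omega$ whose
closure is contained in $U$, and trivialize the cohomology over this closure.
For a non-zero integral class $\lambda$ orthogonal to $H$, let
$\Omega_\lambda\subset\Omega$ be the closed analytic set where $\lambda$ has
type $(1,1)$.

This set is not all of $\Omega$. Otherwise $\lambda$ would define a non-zero
element of $J_{3k-3}$ annihilated by $S_{2k}$. Since $k\ge3$, we have
$5k-3\le6k-6$, and this contradicts the Gorenstein property of $J$.

On real primitive classes of type $(1,1)$, the square of the Hodge norm is
$-\lambda^2$. The Hodge norms at the points of $\overline\Omega$ are uniformly
equivalent. Hence there are only finitely many $\lambda$ with
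$\Omega_\lambda\neq\emptyset$ and $-\lambda^2\le2(k^2+M)$. By \eqref{lambda} and
Proposition \ref{norm}, property (ii) holds outside the union of these finitely
many sets $\Omega_\lambda$.

It remains to show that (i) holds on a dense set. Take
$F=x_0^{2k}+x_1^{2k}+x_2^{2k}$. Following Stanley \cite{Sta}, we view $J$ as the
cohomology ring of $(\PP^{2k-2})^3$, in which $\omega=x_0+x_1+x_2$ is an ample
class. By the hard Lefschetz theorem,
$$ \omega^{4k}\colon J_{k-3}\to J_{5k-3} $$
is an isomorphism. It factors through $\omega^{3k-3}\colon J_{2k}\to J_{5k-3}$,
which is therefore surjective. Green's criterion applies with
$\lambda=\omega^{3k-3}$.

The last assertion follows from (ii), since $\Delta(q_*L)\le0$ for split $L$.
\end{proof}

\begin{rem}
The conjecture thus remains false if the sums of line bundles are replaced by
any class of rank two bundles whose discriminants are bounded above. This
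includes the twists of the members of any bounded family, even one depending on
$k$.
\end{rem}

\section{Double covers defined by conics, and the general theorem}

We now construct explicit covers by intersecting a variable line with a variable
conic. For $n=2,3$ let
$$ Y_n=\{x_0y_0+x_1y_1+x_2y_2=0\}\subset\PP^n\times\PP^2 , $$
and let $p\colon Y_n\to\PP^n$ be the projection. The variety $Y_n$ is a
$\PP^{n-1}$-bundle over the second factor. So it is smooth, and
$\Pic(Y_n)=\ZZ H\oplus\ZZ h$, where $H$ and $h$ are the hyperplane classes of
the two factors. For $k\ge2$ consider a member
$$ X=\Bigl\{\sum_{i,j} A_{ij}(x)\,y_iy_j=0\Bigr\},\qquad \deg A_{ij}=k-1, $$
of the very ample system $|(k-1)H+2h|$.

We use Moishezon's form of the Noether--Lefschetz theorem (\cite{Mo}, see also
\cite[Chapter 3]{Vo}). Let $Y$ be a smooth projective threefold, and suppose
that the smooth members $X$ of a very ample complete linear system satisfy
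$h^{2,0}(X)>h^{2,0}(Y)$. Then $\Pic(Y)\to\Pic(X)$ is an isomorphism for very
general $X$.

\begin{prop}\label{plane}
Let $n=2$ and $k\ge2$. A general $X$ is a smooth double plane with branch degree
$2k$, and $Q(h)=k^2+3$. If $k\ge3$ and $X$ is very general, then
$$ \Pic(X)=\ZZ H\oplus\ZZ h,\qquad \sCl(X)=\ZZ H . $$
\end{prop}

\begin{proof}
Here $p$ is a $\PP^1$-bundle, and $E:=p_*\Oh(h)=T_{\PP^2}(-1)$. The equation of
$X$ is a section of the globally generated rank three bundle $(\Sym^2E)(k-1)$.
A general section vanishes nowhere, so $q=p|_X$ is finite of degree two. By
Bertini's theorem $X$ is smooth. From $K_{Y_2}=-2H-2h$ we get $K_X=(k-3)H$, so
the branch degree is $2k$.

The sheaf $\Oh(h-X)$ has degree $-1$ on the fibres of $p$, whence
$q_*\Oh_X(h)=E$. Since $c_1(E)=c_2(E)=1$, Proposition \ref{norm} gives
$Q(h)=k^2+3$.

If $k\ge3$, then $h^{2,0}(X)>0=h^{2,0}(Y_2)$, and Moishezon's theorem gives the
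Picard group. We have $Q(jh+tH)=j^2(k^2+3)$, so by Proposition \ref{norm} a
split class has $j=0$.
\end{proof}

\begin{prop}\label{solid}
Let $n=3$, $k\ge2$, and let $X$ be general. Let $X\to Z\to\PP^3$ be the Stein
factorization of $p|_X$. Then $Z$ is a normal double cover with branch degree
$2k$, and
$$ \Cl(Z)=\ZZ H\oplus\ZZ h,\qquad\sCl(Z)=\ZZ H . $$
\end{prop}

\begin{proof}
The threefold $X$ is smooth, and $\Pic(X)=\Pic(Y_3)$ by the Lefschetz theorem.
Its fibre over $o=(0:0:0:1)$ is a conic. Over $\PP^3\setminus\{o\}$ the map $p$
is a $\PP^1$-bundle, and the equation of $X$ is a general section of a globally
generated rank three bundle. This section has finitely many zeros.

Thus $X\to\PP^3$ has degree two and contracts only finitely many curves. Hence
$X\to Z$ is an isomorphism in codimension one, and $\Cl(Z)=\Pic(X)$.

A general plane avoids the images of the contracted curves. Its inverse image is
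a smooth double plane as in the first part of Proposition \ref{plane}, so the
branch degree is $2k$. If $jh+tH$ is split on $Z$, then so is its restriction to
this double plane. Therefore $j^2(k^2+3)\le k^2$, and $j=0$.
\end{proof}

\begin{theo}\label{main}
Let $n,k\ge1$.
\begin{itemize}
\item[(i)] The equality $\sCl(Z)=\Cl(Z)$ holds for all normal double covers of
$\PP^n$ with branch degree $2k$ if and only if $n=1$, or $k=1$, or $n=k=2$.
\item[(ii)] It holds for all smooth such covers if and only if $n\ne2$ or
$k\le2$.
\end{itemize}
In each case where it fails, it fails for a cover with
$\Cl(Z)/\sCl(Z)\cong\ZZ$.
\end{theo}

\begin{proof}
The positive statements are Proposition \ref{positive}. For $n=2$ and $k\ge3$,
Proposition \ref{plane} gives a smooth counterexample. For $n=3$ and $k\ge2$,
Proposition \ref{solid} gives a normal one, and Lemma \ref{cone} carries it to
every $n\ge3$.
\end{proof}

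\section{Examples and applications}

\subsection{K3 surfaces}
For $k=3$ the numerical condition of Proposition \ref{norm} is also sufficient.

\begin{prop}\label{K3}
Let $Z$ be a double plane branched over a smooth sextic. A line bundle $L$ is
split if and only if $Q(L)\le9$. Consequently $\sCl(Z)=\Pic(Z)$ if and only if
the lattice $\Pic(Z)/\ZZ H$ is generated by its vectors with $Q\le9$.
\end{prop}

\begin{proof}
Suppose $0<Q(L)\le9$. As $L^2$ is even, $Q(L)\equiv(L\cdot H)^2 \pmod 4$. After
adding a multiple of $H$, we are in one of the following cases:
$$
\begin{array}{c|ccccc}
Q(L) & 1&4&5&8&9\\ \hline
L\cdot H & 1&0&1&2&3\\
L^2 & 0&-2&-2&-2&0
\end{array}
$$
By Riemann--Roch, $L$ or $-L$ is effective. Since $H$ is ample, this excludes
$Q(L)=4$, and shows that $L$ is effective in the other cases. An effective
divisor of degree one maps isomorphically onto a line, so it has
self-intersection $-2$. This excludes $Q(L)=1$.

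In the three remaining cases $L-H$ is not effective. Indeed, it has negative
degree, or is non-trivial of degree zero, or has degree one and
self-intersection $-4$. Hence a non-zero section of $q_*L$ has only isolated
zeros. By \eqref{chern}, $c_2(q_*L)=0$, so there are none. Thus $q_*L$ is an
extension of two line bundles on $\PP^2$, and such an extension splits.
\end{proof}

The surfaces of Proposition \ref{plane} with $k=3$ are those of Wehler
\cite{We}. Their intersection matrix is
$\left(\begin{smallmatrix}2&4\\4&2\end{smallmatrix}\right)$, and the least
positive value of $Q$ is $12$.

\subsection{Torsion classes and dihedral covers}
Torsion classes are of particular interest, because they produce dihedral covers
branched along $B$. For the simple dihedral covers of \cite{CP} the branch
equation is $a^2-b^m$, which has the form \eqref{abc}. We show that in general
even the torsion classes lie outside $\sCl(Z)$.

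We need the Grothendieck--Lefschetz theorem of Ravindra and Srinivas \cite{RS}:
if $V$ is a normal projective variety of dimension at least $4$, and $W$ is a
general member of an ample base point free linear system, then restriction
$\Cl(V)\to\Cl(W)$ is an isomorphism.

\begin{theo}\label{torsion}
For every $n\ge3$ there is a normal double cover $Z\to\PP^n$ with branch degree
$10$ such that
$$ \Cl(Z)=\ZZ H\oplus\ZZ/3\ZZ,\qquad\sCl(Z)=\ZZ H . $$
\end{theo}

\begin{proof}
We begin with $n=12$. Identify $\CC^{13}$ with the space of pairs $(\ell,f)$ of
a linear and a cubic form on $\CC^3$. On the set $\ell\ne0$ the planes
$\ker\ell$ form a rank two bundle $E$, whose determinant is trivialized by
$\ell$. Let $F(\ell,f)$ be the discriminant of the binary cubic
$f|_{\ker\ell}$, computed with this trivialization. It is a polynomial of degree
$6$ in $\ell$ and $4$ in $f$. On $\ell\neq0$ it is locally the pull-back of the
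discriminant of binary cubics under a smooth map, so it is square free.

Let $V\subset\CC^{13}$ be the open set where $\ell\ne0$ and
$f|_{\ker\ell}\ne0$. Its complement has codimension three. Let $W\to V$ be the
$\mathfrak S_3$-cover obtained by ordering the three zeros $p_1,p_2,p_3$ of $f$
on the line $\ell=0$. Then $W/\mathfrak A_3$ is the part of
$\operatorname{Spec}R$ which lies over $V$.

\smallskip
\emph{The class group.} Let $T$ be the variety of quadruples
$(\ell,p_1,p_2,p_3)$, where $\ell\neq0$ and the $p_i$ lie on the line $\ell=0$.
It is the fibre product of three copies of $\PP(E)$ over $\CC^3\setminus\{0\}$.
Hence $\Pic(T)=\ZZ^3$, and the units on $T$ are constant. The cubic forms on
$\ker\ell$ which vanish on the divisor $p_1+p_2+p_3$ form a line bundle on $T$
of class $(-1,-1,-1)$. The variety $W$ is a bundle of affine spaces over the
complement of its zero section. Therefore $W$ is smooth, its units are constant,
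and
$$ \Pic(W)=\ZZ^3/\ZZ(1,1,1). $$
The cyclic group $\mathfrak A_3$ has no non-zero invariants in $\Pic(W)$. It
acts freely on $W$ outside the locus $p_1=p_2=p_3$, which has codimension two.
So $\Cl(R)$ is the equivariant Picard group of $W$, and
$$ \Cl(R)=\operatorname{Hom}(\mathfrak A_3,\CC^*)=\ZZ/3\ZZ . $$
The cover $W\to W/\mathfrak A_3$ commutes with scaling $(\ell,f)$. Its
eigensheaves therefore descend to classes of order three on $Z$, and
$\Cl(Z)=\ZZ H\oplus\ZZ/3\ZZ$.

\smallskip
\emph{The direct images.} Let $\tau$ be a transposition. The map
$s\mapsto s+\tau s$ identifies the direct image on $V$ of either non-trivial
eigensheaf with the trace zero part of the algebra of the triple cover
$W/\langle\tau\rangle\to V$ (compare \cite{Mi} and \cite[Section 5.3]{CP}). This
triple cover is the divisor $f=0$ in the $\PP^1$-bundle $r\colon\PP(E)\to V$.
Its trace zero part is thus $R^1r_*\Oh(-3)\cong E$.

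Restrict $E$ to a general three-dimensional vector subspace of $\CC^{13}$, with
the origin removed. There it is the kernel of
$(x_0,x_1,x_2)\colon\Oh^3\to\Oh$. This map is not surjective on global sections,
so $H^1(E)\ne0$. Since $H^1(\CC^3\setminus\{0\},\Oh)=0$, the restriction of $E$
is not trivial. Hence no class outside $\ZZ H$ is split.

\smallskip
\emph{Other dimensions.} For $3\le n<12$, restrict the cover to a general linear
subspace $\PP^n\subset\PP^{12}$. By the theorem of Ravindra and Srinivas the
class group is unchanged, and the preceding paragraph still applies. For $n>12$,
regard $F$ as a form in more variables and argue as in Lemma \ref{cone}.
\end{proof}

\subsection{An application to splitting curves}
Let $B$ be a smooth plane curve of degree $2k$. An irreducible curve $C\ne B$ is
called a \emph{splitting curve} if $q^*C=C^++C^-$ has two components. We call it
\emph{essential} if $C^+$ and $C^-$ are not linearly equivalent. The familiar
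examples, such as the bitangents of a quartic or the tritangents of a sextic,
are smooth.

\begin{cor}
For every $k\ge3$ there is a dense set of smooth plane curves of degree $2k$
which have essential splitting curves, but no smooth ones.
\end{cor}

\begin{proof}
Take $F$ as in Theorem \ref{dense}. There is a prime divisor $D\subset Z$ whose
class is not in $\ZZ H$. If $\iota$ is the covering involution, then
$D+\iota D\in\ZZ H$. Since $\Pic(Z)/\ZZ H$ is torsion free, $D$ and $\iota D$
are not linearly equivalent. So $q(D)$ is an essential splitting curve.

On the other hand, let $C$ be a smooth splitting curve. By Lemma
\ref{smoothimage}, the class of $C^+$ lies in $\sCl(Z)=\ZZ H$. It is therefore
fixed by $\iota$, and $C$ is not essential.
\end{proof}

\end{document}
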